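\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\he}{\mathrm{h}}
\newcommand{\Si}{\mathrm{S}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\convdis}{\xrightarrow{\ \mathrm d\ }}
\newcommand{\convp}{\xrightarrow{\ \mathrm p\ }}

\title{Limit laws of random unrestricted and galled phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
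We prove that a uniformly random binary phylogenetic network on $N$ labelled vertices, subject to no structural restriction, has height asymptotic to $18^{1/3}\kappa N^{2/3}$, where $\kappa$ is an explicit Airy integral. We also find the asymptotic height when there are $n$ leaves and $k$ reticulations with $n=O(k)$, and the height profile and Sackin index when $n$ and $k$ have the same order. For uniformly random galled networks with $n$ taxa we obtain Brownian limits for the heights at scale $n^{1/2}$ and for the Sackin indices at scale $n^{3/2}$. All moments converge. For these two classes, this answers questions of McDiarmid, Semple and Welsh (2015), Fuchs, Yu and Zhang (2022), and Zhang (2022).
\end{abstract}

\maketitle

\section{Introduction and main results}

Phylogenetic networks describe evolutionary histories in which lineages may merge as well as split. Many classes of networks have now been counted. Much less is known about the shape of a typical member, and the available results on heights concern classes that are close to trees. We study the class of all binary networks and the class of galled networks.

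A \emph{network} is a finite directed acyclic graph without parallel edges that has one \emph{root} with in- and outdegree $(0,1)$, and whose other vertices are \emph{leaves} $(1,0)$, \emph{tree vertices} $(1,2)$ and \emph{reticulations} $(2,1)$. A network with $n$ leaves and $k$ reticulations has $2(n+k)$ vertices. It is \emph{galled} if every reticulation is the endpoint of two edge-disjoint directed paths that start at the same tree vertex and whose inner vertices are tree vertices. It is \emph{one-component} if the child of every reticulation is a leaf.

The longer and shorter heights $\he^+(v)$ and $\he^-(v)$ of a vertex $v$ are the largest and the smallest length of a directed path from the root to $v$. The heights and Sackin indices of the network are
\[
 \He^\pm=\max_{v\text{ leaf}}\he^\pm(v),\qquad \Si^\pm=\sum_{v\text{ leaf}}\he^\pm(v).
\]

The problem of finding the height of a random network was raised by McDiarmid, Semple and Welsh~\cite{MSW}, and again by Fuchs, Yu and Zhang~\cite{FYZ22} in their study of galled networks; see~\cite[Sec.~1]{Z}. Zhang~\cite[Sec.~4]{Z} asked for the Sackin index of galled networks and of further classes. Results are known for level-$k$ networks with fixed $k$~\cite{S}, galled trees~\cite{FG}, simplex networks~\cite{Z,MS} and semi-simplex networks~\cite{FTY}. Recent work on unrestricted and galled networks~\cite{YZ,B,FHY} concerns their enumeration. To our knowledge, even the order of the height was unknown for both classes.

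There are infinitely many unrestricted networks on a given leaf set, so we follow~\cite{MSW} and label all vertices. Let $\mN_{n,k}$ be uniform among the networks with vertex set $\{1,\dots,2(n+k)\}$ that have $n$ leaves and $k$ reticulations. Let $a_1$ be the largest zero of the Airy function $\Ai$, and set
\[
 \kappa=\frac{1}{\Ai'(a_1)^2}\int_0^\infty\frac{\Ai(a_1+x)^2}{x}\dd x .
\]
Define $\gamma_{n,k}\in(0,1)$ and $b_{n,k}$ by
\[
 \frac{3\gamma_{n,k}^2}{1+\gamma_{n,k}+\gamma_{n,k}^2}=\frac{n}{n+k},
 \qquad
 b_{n,k}=2\kappa\,(1-\gamma_{n,k})\left(\frac{3(n+k)}{1-\gamma_{n,k}^3}\right)^{2/3}.
\]

\begin{theorem}[Height of unrestricted networks]\label{te:height}
Let $k\to\infty$ and $1\le n=O(k)$. For every $\eta>0$, the probability that
\[
 \left|\He^+(\mN_{n,k})/b_{n,k}-1\right|>\eta
\]
decays faster than every power of $k$. In particular, $\Ex[\He^+(\mN_{n,k})^p]\sim b_{n,k}^p$ for all $p>0$.
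\end{theorem}

The number of leaves may stay bounded here. This lets us treat the model of~\cite{MSW}, in which only the number of vertices is fixed. (Their networks lack the root edge, which shifts all heights by one.)

\begin{corollary}[Networks with a given number of vertices]\label{co:all}
Let $\mN_N$ be uniform among all networks with vertex set $\{1,\dots,N\}$. As $N\to\infty$ along even integers,
\[
 N^{-2/3}\,\He^+(\mN_N)\convp 18^{1/3}\kappa,
\]
and all moments converge.
\end{corollary}

A uniform binary tree has height of order $\sqrt N$, with fluctuations of the same order. A uniform network is therefore much higher, and its height is concentrated. When the leaves form a positive proportion of the vertices, they are spread evenly over this height.

\begin{theorem}[Profile and Sackin index of unrestricted networks]\label{te:profile}
Let $k\to\infty$ and $n=\Theta(k)$. The measure $\frac1n\sum_{v\text{ leaf}}\delta_{\he^+(v)/b_{n,k}}$ of $\mN_{n,k}$ converges weakly in probability to the uniform law on $[0,1]$. Moreover,
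\[
 \frac{\Si^+(\mN_{n,k})}{n\,b_{n,k}}\convp\frac12,
\]
and all moments converge.
\end{theorem}

These statements concern longest paths in the vertex-labelled model. We make no claim about shortest paths in $\mN_{n,k}$, or about the model where only leaves are labelled, which weights symmetric networks differently.

For galled networks we use the leaf-labelled model of~\cite{FYZ22,Z}. Let $\mG_n$ be uniform among the finitely many galled networks whose leaves are labelled $1,\dots,n$ and whose other vertices are unlabelled. Let $e$ be a Brownian excursion of duration one, let $\phi_+=\max$ and $\phi_-=\min$, and let $\Pi_e^\pm$ be the image of Lebesgue measure on $[0,1]^2$ under $(s,t)\mapsto\phi_\pm(e(s),e(t))$. The mean of $\Pi_e^\pm$ is
\[
 L^\pm=\int_0^1\!\!\int_0^1\phi_\pm(e(s),e(t))\dd s\dd t .
\]

\begin{theorem}[Limit laws for galled networks]\label{te:galled}
As $n\to\infty$, jointly in all entries and both signs,
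\[
 \left(\frac{\He^\pm(\mG_n)}{4\sqrt n},\ \frac{\Si^\pm(\mG_n)}{4n^{3/2}},\ \frac1n\sum_{v\text{ leaf}}\delta_{\he^\pm(v)/(4\sqrt n)}\right)
 \convdis\left(\sup e,\ L^\pm,\ \Pi_e^\pm\right).
\]
\end{theorem}

\begin{theorem}[Tail bounds for galled networks]\label{te:tail}
There are $C,c>0$ with $\Prb(\He^+(\mG_n)\ge x\sqrt n)\le C\exp(-cx^2)$ for all $n\ge1$ and $x\ge0$.
\end{theorem}

Hence all moments of the rescaled heights and Sackin indices of $\mG_n$ converge. The variables $L^\pm$ were introduced by Maci\'a and Stufler~\cite{MS}, who found them for simplex networks at scale $n^{7/4}$ and showed that $\Ex[L^\pm]=(4\pm1)\sqrt{2\pi}/16$. Together with $\Ex[\sup e]=\sqrt{\pi/2}$ this gives
\[
 \Ex[\He^\pm(\mG_n)]\sim2\sqrt{2\pi n},\qquad \Ex[\Si^\pm(\mG_n)]\sim\frac{4\pm1}{4}\sqrt{2\pi}\,n^{3/2}.
\]

Our starting point is the method of~\cite{MS}. There a simplex network is split, following Cardona and Zhang~\cite{CZ}, into a reduced binary tree, an allocation of unary vertices and a matching. The allocation and the matching obey laws of large numbers, so that heights can be read off the reduced tree. For simplex networks the three parts are independent and uniform. For galled networks we show that one component contains almost everything, and that its tree and matching are close enough to independent. For unrestricted networks acyclicity couples the parts strongly. We sum out the allocation and the matching exactly. What remains is a Dyck path, in the role of the reduced tree, penalised by a weighted area.

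Several other ideas are borrowed. Our encoding runs Kahn's sorting algorithm~\cite{Kahn}. For $n=1$ its weights are those that Fuchs, Yu and Zhang~\cite{FYZ21} obtained for maximally reticulated tree-child networks. Airy asymptotics for counts of this kind appear in~\cite{EFW,FYZ21,Airy}. The squared Airy density is the stationary law of the Ferrari--Spohn diffusion~\cite{FS}, which is known to describe area-tilted walks~\cite{ISV}. We prove the estimates we need directly, by a block argument in the style of Mogul'skii~\cite{Mog}.

\subsection*{Organisation}
Section~\ref{sec:un} treats unrestricted networks. Subsection~\ref{ss:dec} gives the decomposition, Subsection~\ref{ss:marks} locates the reticulations, and Subsection~\ref{ss:path} analyses the reduced path. In Subsection~\ref{ss:height} we prove Theorem~\ref{te:height}, Corollary~\ref{co:all} and Theorem~\ref{te:profile}. Section~\ref{sec:gal} treats galled networks. We decompose them in Subsection~\ref{ss:gdec}, prove Theorem~\ref{te:tail} in Subsection~\ref{ss:gtail}, and prove Theorem~\ref{te:galled} in Subsection~\ref{ss:gprof}.

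\subsection*{Notation}
We write $[m]=\{1,\dots,m\}$, and $\delta_x$ for the Dirac mass at $x$. The positive constants $C,c$ may change from line to line. Events indexed by $m$ hold \emph{with overwhelming probability} (w.o.p.) if their complements have probability $O(m^{-p})$ for every $p$. We say $X_m\to x$ w.o.p.\ if $|X_m-x|\le\eta$ holds w.o.p.\ for every $\eta>0$. The height of a rooted tree $T$ is $\He(T)$, and the depth of its vertex $v$ is $\he_T(v)$.

\section{Asymptotic study of unrestricted networks}\label{sec:un}

Throughout this section
\[
 m=n+k-1,\qquad J=2m,\qquad M=J+k+1 .
\]
The network has $m$ tree vertices and $M$ edges. It suffices to prove Theorems~\ref{te:height} and~\ref{te:profile} along subsequences, so we assume that $\gamma_{n,k}\to\gamma$. Since $n=O(k)$, we have $\gamma\in[0,1)$.

\subsection{Decomposition of unrestricted networks}\label{ss:dec}

A \emph{plane multinetwork} is defined like a network, except that vertices are unlabelled, parallel edges are allowed, and the two outgoing edges of every tree vertex are ordered. We explore it with a first-in first-out queue of edges, which initially holds the root edge. In each step we remove the first edge, inspect its head $v$, and write a letter.
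\begin{itemize}
\item If $v$ is a tree vertex, write $\mathtt T$ and append its two outgoing edges in order.
\item If $v$ is a leaf, write $\mathtt L$.
\item If $v$ is a reticulation seen for the first time, write $\mathtt O$.
\item If $v$ is a reticulation seen for the second time, write $\mathtt C$ and append its outgoing edge. This $\mathtt C$ is the \emph{partner} of the earlier $\mathtt O$.
\end{itemize}
By acyclicity every edge is processed. The queue length $Q_t$ after $t$ steps is determined by the word, and
\begin{equation}\label{eq:queue}
 Q_0=1,\qquad Q_t\ge1\quad(t<M),\qquad Q_M=0 .
\end{equation}
Conversely, take a word satisfying~\eqref{eq:queue} and a bijection that assigns a later $\mathtt C$ to each $\mathtt O$. Running the rules above builds a unique graph. It is acyclic, because processing times increase along directed paths. So the encoding is bijective.

The exploration numbers the edges canonically, so a plane multinetwork has no nontrivial automorphism. Each labelled network has $2^m$ plane orderings. Hence $\mN_{n,k}$, with a uniform ordering added and the labels removed, is a uniform plane multinetwork conditioned to have no parallel edges.

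The last letter of the word is $\mathtt L$. Delete it, delete all letters $\mathtt C$, and \emph{reverse} the remaining word of length $J$. Reading $\mathtt L$ and $\mathtt O$ as up steps and $\mathtt T$ as a down step, we obtain a Dyck path $D=(D_0,\dots,D_J)$, the \emph{reduced path}. The \emph{rank} of an up step is its index among the $m$ up steps. The up steps that come from letters $\mathtt O$ are called \emph{marks}. Let $A=\{u_1<\dots<u_k\}\subset[m]$ be their ranks and $j_1<\dots<j_k$ their positions. Then $j_i=2u_i-1-D_{j_i-1}$. Put
\begin{equation}\label{eq:rw}
 w_i=2u_i+i-2,\qquad r_i=j_i+i-1=w_i-D_{j_i-1}.
\end{equation}
Note that $r_i\ge2i-1$.

\begin{proposition}\label{pro:dec}
Every pair $(D,A)$ of a Dyck path of length $J$ and a $k$-subset of $[m]$ arises from exactly $\prod_{i=1}^kr_i$ plane multinetworks. If $k\ge2$, then a proportion at least $m^{-2}$ of them has no parallel edges.
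\end{proposition}

\begin{proof}
For $i=1,\dots,k$ in turn, insert the partner of the $i$th mark into the reversed word, anywhere to the left of that mark. There are $(j_i-1)+(i-1)$ letters to its left, and hence $r_i$ slots. Letters $\mathtt C$ do not change the queue length, so every admissible word with partners arises exactly once.

Parallel edges are processed consecutively, so they produce an $\mathtt O$ adjacent to its partner. This is avoided if the second partner is inserted directly to the left of the first mark, and no later partner is inserted next to its own mark. These choices have proportion
\[
 \frac1{r_2}\prod_{i=3}^k\Bigl(1-\frac1{r_i}\Bigr)\ge\frac1{2m}\prod_{i=3}^k\Bigl(1-\frac1i\Bigr)=\frac1{mk}\ge m^{-2}.\qedhere
\]
\end{proof}

Thus every statement that holds w.o.p.\ for the uniform plane multinetwork also holds w.o.p.\ for $\mN_{n,k}$. From now on $\Prb$ refers to the uniform plane multinetwork.

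The reversed word of length $J$ has \emph{gaps} $0,\dots,J$, where gap $j$ follows the first $j$ letters. Let $Y_j$ be the number of letters $\mathtt C$ inserted in gap $j$. The times $t=0,\dots,M-1$ pass through the gaps in the order $J,J-1,\dots,0$. Gap $j$ holds $1+Y_j$ of them, and at these times $Q_t=1+D_j$. Put
\[
 \mu_j=\prod_{i:\,j_i>j}\Bigl(1+\frac1{r_i}\Bigr).
\]
The next lemma takes the place of the concentration of uniform compositions in~\cite{MS}.

\begin{lemma}\label{le:insert}
Let $\alpha_0,\dots,\alpha_J\in[0,1]$ be functions of $(D,A)$. Then w.o.p.
\[
 \Bigl|\sum_j\alpha_j(1+Y_j)-\sum_j\alpha_j\mu_j\Bigr|\le m^{3/5}.
\]
\end{lemma}

\begin{proof}
Condition on $(D,A)$. Each insertion is then uniform among the available slots. Let $Z_j^{(i)}$ be the number of slots in gap $j$ after $i$ insertions. At the $i$th insertion, a gap $j<j_i$ gains a slot with probability $Z_j^{(i-1)}/r_i$, and the other gaps gain none. Therefore
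\[
 X_i=\sum_j\alpha_jZ_j^{(i)}\prod_{l>i:\,j_l>j}\Bigl(1+\frac1{r_l}\Bigr)
\]
is a martingale with $X_0=\sum\alpha_j\mu_j$ and $X_k=\sum\alpha_j(1+Y_j)$. Given the past, $X_i$ ranges over an interval of length at most $\prod_{l>i}(1+1/(2l-1))\le C\sqrt{k/i}$. The squares of these lengths sum to $O(m\log m)$. The Azuma--Hoeffding inequality bounds the failure probability by $2\exp(-cm^{1/5}/\log m)$.
\end{proof}

Let $\nu$ be the law on $k$-subsets of $[m]$ with $\nu(A)$ proportional to $\prod_iw_i$. Under $\Prb_0$, let $D$ be a simple symmetric random walk of $J$ steps started at $0$, and let $A$ be independent with law $\nu$. By~\eqref{eq:rw} and Proposition~\ref{pro:dec}, the law of $(D,A)$ under $\Prb$ has density $W/Z$ with respect to $\Prb_0$, where
\begin{equation}\label{eq:W}
 W=\one\{D\text{ is a Dyck path}\}\prod_{i=1}^k\Bigl(1-\frac{D_{j_i-1}}{w_i}\Bigr)\le1,\qquad Z=\Ex_0[W].
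\end{equation}

\subsection{Typical location of the reticulations}\label{ss:marks}

Set $g(s)=(\gamma^3+(1-\gamma^3)s)^{1/3}$, and for $0<s\le1$ set $q(s)=1-\gamma^2/g(s)^2$. Differentiation shows that
\begin{equation}\label{eq:rho}
 \omega(s):=2s+\int_0^sq=\frac{3g(g^2-\gamma^2)}{1-\gamma^3},\qquad
 \rho(s):=\frac{q}{\omega}=\frac{1-\gamma^3}{3g^3}=\frac{g'}{g}\le\frac1{3s},
\end{equation}
and
\begin{equation}\label{eq:int}
 \int_s^1g^{-2}=\frac{3(1-g(s))}{1-\gamma^3}.
\end{equation}
In particular $\int_0^1(1-q)=3\gamma^2/(1+\gamma+\gamma^2)$, so $k/m\to\int_0^1q$.

Split $[m]$ into consecutive intervals $B$ of length $\lfloor m^{1/4}\rfloor$, the last one possibly shorter, and put
\[
 \Delta(A)=\frac1m\sum_B\Bigl|\,|A\cap B|-\sum_{u\in B}q(u/m)\Bigr|.
\]

\begin{lemma}\label{le:nu}
For every $\eta>0$ there is $c>0$ with $\nu(\Delta>\eta)\le e^{-cm}$ for large $m$.
\end{lemma}

\begin{proof}
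If $\gamma=0$, then $q=1$ and $\Delta=(m-k)/m\to0$. Let $\gamma>0$ and $z=\gamma^{-2}-1$. The order statistics $\xi_1<\dots<\xi_J$ of $J$ independent uniform points in $[0,1]$ satisfy the Dirichlet moment formula
\[
 \Ex\prod_{i=1}^k\xi_{2u_i-1}=\prod_{i=1}^k\frac{2u_i+i-2}{J+i}.
\]
Let $\Prb_*$ be the law on pairs $(\xi,A)$, with $\xi$ increasing and $A\subset[m]$ of any size, whose density is proportional to $\prod_{u\in A}z\xi_{2u-1}$. By the formula, $\nu$ is the law of $A$ under $\Prb_*$ given $|A|=k$.

Under $\Prb_*$ and given $\xi$, the events $\{u\in A\}$ are independent, with probabilities $p_u=z\xi_{2u-1}/(1+z\xi_{2u-1})$. The density of $\xi$ is proportional to $\prod_u(1+z\xi_{2u-1})$. As $\xi$ is increasing, this product is within a factor $\sqrt{1+z}$ of $\prod_{j=1}^J(1+z\xi_j)^{1/2}$. So $\xi$ has bounded density with respect to an ordered independent sample from the density proportional to $(1+zx)^{1/2}$ on $[0,1]$. The $s$-quantile $x$ of that density solves $1+zx=g(s)^2/\gamma^2$. By the Dvoretzky--Kiefer--Wolfowitz inequality,
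\[
 \max_u|p_u-q(u/m)|\le\eta/2
\]
except with exponentially small probability. For such $\xi$ the conditional mean of $\Delta$ is at most $\eta/2+O(m^{-1/8})$. Changing one indicator changes $\Delta$ by at most $1/m$. The bounded differences inequality now gives $\Prb_*(\Delta>\eta)\le e^{-cm}$.

It remains to check that $\Prb_*(|A|=k)\ge e^{-o(m)}$. With probability tending to one, $\sum p_u=k+o(m)$ and $\sum p_u(1-p_u)\ge cm$. Multiplying all odds $p_u/(1-p_u)$ by a suitable common factor $1+o(1)$ then makes the mean of $|A|$ equal to $k$. This changes the probability of each set by a factor $e^{o(m)}$. A sum of independent indicators with integer mean has its mode at the mean~\cite{Dar}. So after the change, $|A|=k$ has probability at least $1/(m+1)$.
\end{proof}

Fix $\eta_m\to0$ so slowly that $\nu(\Delta>\eta_m)\le e^{-\sqrt m}$ for large $m$. We call $(D,A)$ \emph{tame} if $D$ is a Dyck path, $\max D\le m^{3/4}$ and $\Delta(A)\le\eta_m$. Write
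\[
 x_j=D_j/J^{1/3}.
\]

\begin{lemma}\label{le:sums}
Let $0<\epsilon<1$, and let $F$ be bounded and uniformly continuous on $[0,\infty)$. Uniformly over tame pairs,
\begin{align}
 \sum_{i:\,j_i>\epsilon J}\frac{F(x_{j_i-1})}{w_i}&=\frac1J\sum_{j>\epsilon J}\rho(j/J)F(x_j)+o(1),\label{eq:sums}\\
 \max_{j\ge\epsilon J}\bigl|\mu_j-1/g(j/J)\bigr|&=o(1),\label{eq:mu}\\
 \mu_j&\le C\bigl((j+1)/J\bigr)^{-11/24}\qquad(0\le j\le J).\label{eq:mubound}
\end{align}
\end{lemma}

\begin{proof}
An up step of rank $u$ at position $j$ satisfies $j/J=u/m+o(1)$. Since $\Delta=o(1)$, we have $w_i/m=\omega(u_i/m)+o(1)$. Each term on the left of~\eqref{eq:sums} is $O(1/m)$.

At most $m^{7/10}$ intervals $B$ have more than $m^{3/10}$ down steps between their first and last up steps. They contain $o(m)$ ranks in total. Over any other $B$ the path varies by $o(J^{1/3})$, so $F/\omega$ varies by $o(1)$. We may therefore replace $\one\{u\in A\}$ by $q(u/m)$, at a cost of $O(\Delta)+o(1)$. The left side of~\eqref{eq:sums} becomes $m^{-1}\sum\rho(j/J)F(x_j)+o(1)$, where the sum runs over the up steps $j>\epsilon J$.

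Now cut $(\epsilon,1]$ into a fixed number of pieces on which $\rho$ is almost constant. Within each piece, the numbers of steps $y\to y+1$ and $y+1\to y$ differ by at most one, and at most $m^{3/4}$ values of $y$ occur. Refining the pieces shows that the sum over up steps is half the sum over all steps, up to $o(m)$. This proves~\eqref{eq:sums}.

For $j_i>\epsilon J$ we have $r_i\sim w_i$. Taking $F=1$ gives $\log\mu_{\lfloor sJ\rfloor}\to\int_s^1\rho=-\log g(s)$ for each $s>0$. Monotonicity in $s$ yields~\eqref{eq:mu}.

For~\eqref{eq:mubound}, put $R=m^{3/4}$. Suppose the $i$th mark is the $l$th one after position $j$. Then $i\ge l$, and the steps $j+1,\dots,j_i$ include at least $l$ up steps and at least $l-R$ down steps. So $r_i\ge j+2l-1+(l-R)_+$. Summing $1/r_i$ over $l\le R$ and over $l>R$ gives
\[
 \log\mu_j\le\frac12\log\frac{j+1+R}{j+1}+\frac13\log\frac{J}{j+1+R}+O(1).
\]
With $s=(j+1)/J$ we have $R/(j+1)\le s^{-3/4}$. Hence $\mu_j\le Cs^{-1/3}(1+s^{-3/4})^{1/6}\le Cs^{-11/24}$.
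\end{proof}

\subsection{Typical shape of the reduced path}\label{ss:path}

We recall some standard facts. For a continuous function $V$ on $[0,\infty)$ that is bounded below, let
\[
 \lambda(V)=\inf\Bigl\{\int_0^\infty\bigl(\tfrac12\psi'^2+V\psi^2\bigr):\ \psi\in C_c^\infty(0,\infty),\ \|\psi\|_2=1\Bigr\}.
\]
With $\beta$ a Brownian motion started at $x$, set
\[
 P_\tau^Vf(x)=\Ex_x\Bigl[e^{-\int_0^\tau V(\beta_t)\dd t}f(\beta_\tau);\ \min_{[0,\tau]}\beta>0\Bigr].
\]
By the Feynman--Kac formula, $P_\tau^V$ has norm $e^{-\lambda(V)\tau}$ on $L^2(0,\infty)$. Comparison with the heat kernel shows that $P_1^V$ maps $L^2$ to $L^\infty$ with norm at most $e^{-\inf V}$. For $V(x)=\rho x$ with $\rho>0$, the spectrum is discrete and scales like $\rho^{2/3}$. The lowest eigenvalue is simple. Its normalised eigenfunction $\psi_\rho>0$ is a multiple of $\Ai(a_1+(2\rho)^{1/3}x)$. Since $\int_{a_1}^\infty\Ai^2=\Ai'(a_1)^2$,
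\begin{equation}\label{eq:kappa}
 \int_0^\infty x^{-1}\psi_\rho(x)^2\dd x=\kappa\,(2\rho)^{1/3}.
\end{equation}
Perturbation of a simple isolated eigenvalue~\cite[Ch.~VII]{Kato} gives
\begin{equation}\label{eq:pert}
 \lambda(\rho x+\theta f)=\lambda(\rho x)+\theta\int f\psi_\rho^2+O(\theta^2),
\end{equation}
uniformly for $\rho$ in a compact subset of $(0,\infty)$ and $\|f\|_\infty$ bounded. Finally, for bounded $f$,
\begin{equation}\label{eq:trunc}
 \lambda(\rho\min(x,K)+f)\uparrow\lambda(\rho x+f)\qquad(K\to\infty).
\end{equation}
Indeed, near-minimisers for the left side are bounded in $H_0^1$ and have mass $O(1/R)$ on $[R,\infty)$ for $R\le K$. So a subsequence converges in $L^2$, and lower semicontinuity applies.

\begin{lemma}\label{le:upper}
Let $V(s,x)$ be continuous on $[\epsilon,1]\times[0,\infty)$ and independent of $x$ for all $x$ larger than some constant. Then
\[
 \limsup J^{-1/3}\log\Ex_0\Bigl[\exp\Bigl(-J^{-2/3}\sum_{j>\epsilon J}V(j/J,x_j)\Bigr);\ D\ge0\Bigr]\le-\int_\epsilon^1\lambda(V(s,\cdot))\dd s .
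\]
\end{lemma}

\begin{proof}
Let $K\ge1$ bound $|V|$. The function $\lambda_s=\lambda(V(s,\cdot))$ is continuous, and $|\lambda_s|\le K$. For $\tau\ge1$, split the constant function $1$ into the indicators of $\{y:|y-x|\le2\sqrt K\tau\}$ and of its complement. Apply the operator bounds to the first and a Gaussian tail bound to the second. This gives
\[
 P_\tau^{V(s,\cdot)}1(x)\le e^Ke^{-\lambda_s(\tau-1)}(4\sqrt K\tau)^{1/2}+2e^{K\tau-2K\tau}\le C\sqrt\tau\,e^{-\lambda_s\tau},
\]
where $C$ depends only on $K$.

Cut the steps $j>\epsilon J$ into blocks of $(\tau+o(1))J^{2/3}$ steps. Consider the conditional expectation of the factor belonging to one block, including the constraint $D\ge0$, given its starting point. Suppose the rescaled starting time tends to $s$ and the rescaled starting height tends to $x\in[0,\infty]$. By Donsker's theorem the expectation tends to $P_\tau^{V(s,\cdot)}1(x)$, understood as a limit when $x=\infty$. By compactness, for large $J$ every block contributes at most $2C\sqrt\tau e^{-\lambda_s\tau}$, whatever its starting height. The Markov property bounds the upper limit by $-\int_\epsilon^1\lambda_s\dd s+\tau^{-1}\log(2C\sqrt\tau)$. Let $\tau\to\infty$.
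\end{proof}

\begin{lemma}\label{le:lower}
We have $\liminf J^{-1/3}\log Z\ge-\int_0^1\lambda(\rho(s)x)\dd s>-\infty$.
\end{lemma}

\begin{proof}
The integral is finite because $\rho(s)\le1/(3s)$. Fix small $\epsilon,\delta>0$. We bound $\Ex_0[W\mid A]$ from below, uniformly over $A$ with $\Delta(A)\le\eta_m$, by restricting the path.

\emph{The first $2\lfloor\epsilon m\rfloor$ steps.} We require a concatenation of Dyck paths indexed by $p=0,1,\dots$. The $p$th path contains the up steps with ranks in $[2^p,2^{p+1})\cap[1,\epsilon m]$ and has height at most $\lceil2^{p/3}\rceil$. A walk of $2l$ steps is a Dyck path of height at most $y\ge1$ with probability
\[
 \frac2{y+2}\sum_{r=1}^{y+1}\sin^2\Bigl(\frac{\pi r}{y+2}\Bigr)\cos^{2l}\Bigl(\frac{\pi r}{y+2}\Bigr)\ge(y+2)^{-3}e^{-Cl/y^2}.
\]
So the $p$th requirement has probability at least $\exp(-C2^{p/3})$. Each of the at most $2^p$ marks in the $p$th path has $D_{j_i-1}/w_i\le\min(1/2,2^{-2p/3})$. Their factors in $W$ thus multiply to at least $\exp(-2\cdot2^{p/3})$. Altogether this part contributes at least $\exp(-C(\epsilon J)^{1/3})$.

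\emph{The remaining steps.} Let $I=[\delta,2\delta]$. First take $\lceil\delta J^{1/3}\rceil$ up steps. Reserve the last $2\lceil\delta J^{1/3}\rceil$ steps, and cut the rest into blocks of $(\tau+o(1))J^{2/3}$ steps. Require $0<x_j<K$ within the blocks and $x_j\in I$ at their ends. In the reserved steps, descend to $0$ and then alternate up and down. The prescribed steps have probability at least $\exp(-C\delta J^{1/3})$.

The resulting pairs are tame. By~\eqref{eq:sums} with $F(x)=\min(x,K)$, the marks after the first part contribute
\[
 \exp\Bigl(-J^{-2/3}\sum_{j>\epsilon J}\rho(j/J)x_j+o(J^{1/3})\Bigr)
\]
to $W$. The spectral gap and the $L^2\to L^\infty$ bound imply
\[
 e^{\lambda(\rho x)\tau}P_\tau^{\rho x}\one_I(y)\to\psi_\rho(y)\int_I\psi_\rho\qquad(\tau\to\infty),
\]
uniformly for $y\in I$ and $\rho\in[\rho(1),\rho(\epsilon)]$. So the left side exceeds $3b$ for large $\tau$, where $b=b(\epsilon,\delta)\in(0,1)$. Given $\tau$, choose $K$ so large that it still exceeds $2b$ when $\beta$ is required to stay below $K$. By Donsker's theorem and compactness, for large $J$ a block starting near time $sJ$ contributes at least $b\exp(-\lambda(\rho(s)x)\tau)$. Hence
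\[
 \liminf J^{-1/3}\log Z\ge-C\epsilon^{1/3}-C\delta+\tau^{-1}\log b-\int_\epsilon^1\lambda(\rho(s)x)\dd s .
\]
Let $\tau\to\infty$, and then $\delta,\epsilon\to0$.
\end{proof}

By~\eqref{eq:W} and Lemma~\ref{le:lower}, there is a constant $C_0$ such that every event $E$ determined by $(D,A)$ satisfies
\begin{equation}\label{eq:transfer}
 \Prb(E)\le e^{C_0J^{1/3}}\,\Prb_0(E,\ D\text{ is a Dyck path}).
\end{equation}
Since $\Prb_0(\max D>m^{3/4})\le e^{-c\sqrt m}$, the pair $(D,A)$ is tame w.o.p.

\begin{proposition}\label{pro:lln}
Let $f$ be continuous with compact support in $(0,1]\times[0,\infty)$. Then w.o.p.
\[
 \frac1J\sum_{j=1}^Jf(j/J,x_j)\to\int_0^1\!\!\int_0^\infty f(s,x)\,\psi_{\rho(s)}(x)^2\dd x\dd s .
\]
\end{proposition}

\begin{proof}
Write $S$ for the left side and $S_\infty$ for the right side. Let $\eta,\theta,K>0$, and let $\epsilon$ be so small that $f$ vanishes for $s\le\epsilon$. Let $E$ be the event that $(D,A)$ is tame and $S\le S_\infty-\eta$. On $E$, the inequality $1-y\le e^{-y}$ and~\eqref{eq:sums} give
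\[
 W\le\exp\Bigl(-J^{-2/3}\sum_{j>\epsilon J}V(j/J,x_j)+\theta(S_\infty-\eta)J^{1/3}+o(J^{1/3})\Bigr),
\]
where $V(s,x)=\rho(s)\min(x,K)+\theta f(s,x)$. Apply Lemmas~\ref{le:upper} and~\ref{le:lower} to $\Prb(E)=\Ex_0[W;E]/Z$. Then let $K\to\infty$, using~\eqref{eq:trunc}, and let $\epsilon\to0$. We obtain
\[
 \limsup J^{-1/3}\log\Prb(E)\le\theta(S_\infty-\eta)-\int_0^1\bigl(\lambda(\rho(s)x+\theta f(s,\cdot))-\lambda(\rho(s)x)\bigr)\dd s .
\]
By~\eqref{eq:pert} the right side is $-\theta\eta+O(\theta^2)$, which is negative for small $\theta$. The same argument for $-f$ bounds the upper deviation.
\end{proof}

The height involves the unbounded function $1/x$, so we also need an estimate near the boundary.

\begin{lemma}\label{le:narrow}
Let $\eta>0$. For every sufficiently small $\delta>0$, w.o.p.
\[
 \sum_{j:\ j\le\delta J\text{ or }x_j\le\delta}\frac{\mu_j}{1+D_j}\le\eta J^{2/3}.
\]
\end{lemma}

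\begin{proof}
Assume that $(D,A)$ is tame. Put $s_j=(j+1)/J$ and $y_j=(1+D_j)/J^{1/3}$. For large $J$, each index in the sum has $\min(s_j,y_j)\le2\delta\le1$.

If $y_j>\sqrt{s_j}$, then $s_j\le2\delta$. By~\eqref{eq:mubound}, these indices contribute at most
\[
 CJ^{-1/3}\sum_{s_j\le2\delta}s_j^{-23/24}\le C\delta^{1/24}J^{2/3}.
\]
If $y_j\le\sqrt{s_j}$, then $y_j\le\sqrt{2\delta}$ and $\mu_j\le Cy_j^{-11/12}$. These indices contribute at most $C\sum_jv(1+D_j)$, where
\[
 v(a)=a^{-1}(a/J^{1/3})^{-11/12}\,\one\{1\le a\le\sqrt{2\delta}\,J^{1/3}\}.
\]
Let $\Sigma$ be the sum of $v$ along a simple random walk on the positive integers, killed at $0$. From any starting point, this walk visits $a$ at most $2a$ times on average. So $\Ex[\Sigma]\le b:=C\delta^{1/24}J^{1/3}$ for every starting point. Expanding $\Sigma^p$ over ordered times and using the Markov property gives $\Ex[\Sigma^p]\le p!\,b^p$, as in Khas'minskii's lemma. Hence $\Ex[e^{\Sigma/(2b)}]\le2$. By~\eqref{eq:transfer},
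\[
 \Prb\Bigl(C\sum_jv(1+D_j)>\tfrac12\eta J^{2/3}\Bigr)\le2\exp\bigl((C_0-c\eta\delta^{-1/24})J^{1/3}\bigr).
\]
For small $\delta$ both contributions are therefore w.o.p.\ at most $\eta J^{2/3}/2$.
\end{proof}

\subsection{Convergence of the rescaled height and profile}\label{ss:height}

Give the root edge level $1$, and give level $d+1$ to the edges appended while an edge of level $d$ is processed. Let $\ell(t)$ be the level of the $t$th processed edge. By the queue discipline, $\ell$ is nondecreasing. The outgoing edges of a vertex are appended when its last incoming edge is processed. By induction, the level of an edge is therefore the length of the longest path from the root that ends with this edge. In particular,
\[
 \He^+=\ell(M),
\]
and a leaf has longer height equal to the level of its incoming edge. The following is a discrete form of the Lamperti time change.

\begin{lemma}\label{le:levels}
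We have $J^{-2/3}\max_{1\le t\le M}\bigl|\ell(t)-\sum_{t'=0}^{t-1}1/Q_{t'}\bigr|\to0$ w.o.p.
\end{lemma}

\begin{proof}
Let $t_d$ be the number of edges of level at most $d$. Call the set of times $[t_{d-1},t_d)$ the $d$th \emph{generation}. Its \emph{width} $t_d-t_{d-1}$ equals $Q_{t_{d-1}}$. For $t$ in this generation we have $t_d-t\le Q_t\le2Q_{t_{d-1}}$. So the sum $\sigma_d$ of $1/Q_t$ over the generation lies in $[1/2,\,1+\log M]$. It suffices to show that $J^{-2/3}\sum_d|\sigma_d-1|\to0$ w.o.p.

Split the gaps into consecutive intervals of length $\lfloor m^{2/5}\rfloor$. Call an interval \emph{rough} if $D$ oscillates by more than $m^{1/4}$ on it. Under $\Prb_0$ the intervals are rough independently, each with probability at most $C\exp(-cm^{1/10})$. So at least $\sqrt m$ of them are rough with $\Prb_0$-probability at most $(Cm\exp(-cm^{1/10}))^{\sqrt m}$. By~\eqref{eq:transfer}, w.o.p.\ there are fewer than $\sqrt m$ rough intervals. They contain at most $m^{9/10}$ gaps. By~\eqref{eq:mubound} and Lemma~\ref{le:insert}, they hold $O(m^{19/20})$ times w.o.p.

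Fix $\eta>0$ and take $\delta$ from Lemma~\ref{le:narrow}. We distinguish four kinds of generations.
\begin{enumerate}
\item Those of width at most $\delta J^{1/3}/2$. All their times lie in gaps with $x_j\le\delta$, and $|\sigma_d-1|\le\sigma_d$. By Lemmas~\ref{le:insert} and~\ref{le:narrow}, they contribute at most $\eta J^{2/3}+m^{3/5}$ w.o.p.
\item Those of width more than $\lfloor m^{2/5}\rfloor$. There are $O(m^{3/5})$ of them, and each contributes $O(\log m)$.
\item Other generations that meet a rough interval. At most $2\sqrt m$ of them are not contained in one rough interval, and $O(m^{19/20-1/3})$ are. Each contributes $O(\log m)$.
\item All the rest. Each meets at most two intervals, neither of them rough, so $Q$ varies by at most $2m^{1/4}+1$ on it. Thus $|\sigma_d-1|=O(m^{-1/12})$. There are $O(m^{2/3})$ such generations.
\end{enumerate}
The last three kinds contribute $o(J^{2/3})$ in total, and $\eta$ was arbitrary.
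\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:height}]
Fix $s\in[0,1]$, and let $t(s)=\sum_{j\ge sJ}(1+Y_j)$. By Lemma~\ref{le:levels}, and by Lemma~\ref{le:insert} with $\alpha_j=\one\{j\ge sJ\}/(1+D_j)$, we have w.o.p.
\[
 J^{-2/3}\Bigl(\ell(t(s))-\sum_{j\ge sJ}\frac{\mu_j}{1+D_j}\Bigr)\to0 .
\]
Lemma~\ref{le:narrow} controls the terms with $j\le\delta J$ or $x_j\le\delta$. By~\eqref{eq:mubound}, the terms with $x_j\ge1/\delta$ sum to at most $C\delta J^{2/3}$. By~\eqref{eq:mu}, each remaining term equals $(1+o(1))J^{-1/3}/(g(j/J)x_j)$. On the remaining rectangle, we bound the function $1/(gx)$ from above and below by compactly supported continuous functions and apply Proposition~\ref{pro:lln}. Letting $\delta\to0$ and using~\eqref{eq:kappa},~\eqref{eq:rho} and~\eqref{eq:int}, we get w.o.p.
\[
 \frac{\ell(t(s))}{J^{2/3}}\to\kappa\int_s^1\frac{(2\rho)^{1/3}}{g}
 =\kappa\Bigl(\frac{2(1-\gamma^3)}3\Bigr)^{1/3}\,\frac{3(1-g(s))}{1-\gamma^3}.
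\]
Since $J\sim2(n+k)$, this says that w.o.p.
\begin{equation}\label{eq:level}
 \frac{\ell(t(s))}{b_{n,k}}\to y(s):=\frac{1-g(s)}{1-\gamma}.
\end{equation}
For $s=0$ we have $t(0)=M$ and $y(0)=1$. Proposition~\ref{pro:dec} transfers the conclusion to $\mN_{n,k}$. The moments converge because $\He^+\le M=O(k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:all}]
Write $N=2m+2$. The number of labelled networks with $k$ reticulations is $N!\,2^{-m}$ times the number of plane ones. By Proposition~\ref{pro:dec}, the latter is at most $8^m(3m)^k$, and for $k=m$ it is at least $m!/m^2$. So the number $n$ of leaves of $\mN_N$ satisfies $n/m\to0$ w.o.p. Given $n$, the network is distributed like $\mN_{n,m+1-n}$. Theorem~\ref{te:height} holds along all sequences with $n\le k$, and hence uniformly in that range. Finally, $n/m\to0$ implies $\gamma_{n,k}\to0$ and
\[
 b_{n,k}\sim2\kappa(3N/2)^{2/3}=18^{1/3}\kappa N^{2/3}.
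\]
The convergence holds w.o.p.\ and $\He^+\le N$, so the moments converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:profile}]
Now $\gamma>0$. Fix $s\in(0,1)$. The leaves found in the first $t(s)$ steps correspond to the unmarked up steps at positions $j\ge sJ$. For tame pairs their number is
\[
 m\int_s^1(1-q)+o(m)=n\,y(s)+o(n),
\]
by~\eqref{eq:int}. These leaves have longer height at most $\ell(t(s))$, and all others have longer height at least $\ell(t(s))$. As $y$ maps $(0,1)$ onto $(0,1)$, the limit~\eqref{eq:level} shows that the distribution function of the rescaled leaf heights converges w.o.p., at each point, to the uniform one. The rescaled heights are at most $2$ w.o.p.\ and always $O(m)$. So their average tends to $1/2$ w.o.p.\ and in all moments.
\end{proof}

\section{Asymptotic study of galled networks}\label{sec:gal}

This section is independent of the previous one, and we reuse some letters.

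\subsection{Decomposition of galled networks}\label{ss:gdec}

We use the decomposition of Gunawan, Rathin and Zhang~\cite{GRZ}; see also~\cite{FYZ22}. A galled network on $n\ge2$ labelled leaves corresponds bijectively to the following data.
\begin{enumerate}
\item A rooted unordered tree $\mathcal C$ with leaf set $[n]$, in which every internal vertex $v$ has $d_v\ge2$ children.
\item For each internal vertex $v$, a one-component network whose leaves are the children of $v$. Those children that are internal in $\mathcal C$ must have a reticulation as parent.
\end{enumerate}
We call these one-component networks the \emph{components}. They are assembled by identifying the root edge of the component of $v$ with the edge leading to the leaf $v$ in the component of its parent.

For $d\ge2$ and $0\le a\le d$, let $\cO_{d,a}$ be the set of one-component networks with leaf set $[d]$ in which exactly the leaves $1,\dots,a$ have a tree vertex as parent. Put $l=2d-a$. Let $T$ be a plane binary tree with $l$ leaves. Let $M$ be a labelling of these leaves that uses $1,\dots,a$ once and $a+1,\dots,d$ twice. Two leaves with the same label are \emph{matched}. Add a root edge, merge each matched pair into a reticulation, and attach to it a leaf with that label.

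A \emph{cherry} is a pair of sibling leaves. The result lies in $\cO_{d,a}$ if and only if no cherry is matched. Each element of $\cO_{d,a}$ arises from $2^{l-1-\sigma}$ pairs $(T,M)$. Here $\sigma$ counts the \emph{symmetric} vertices of $T$, whose two subtrees are isomorphic as unordered labelled trees. The leaf $v$ created from a matched pair $\{v',v''\}$ has
\begin{equation}\label{eq:pair}
 \he^\pm(v)=\phi_\pm(\he_T(v'),\he_T(v''))+2 .
\end{equation}

Under $\Prb_0$, let $T$ and $M$ be independent and uniform. Put
\[
 W=2^\sigma\one\{\text{no cherry is matched}\}.
\]
Weighting $\Prb_0$ by $W/\Ex_0[W]$ produces a uniform element of $\cO_{d,a}$, and
\begin{equation}\label{eq:count}
 |\cO_{d,a}|=(2l-3)!!\;2^{a-d}\;\Ex_0[W].
\end{equation}

\begin{lemma}\label{le:weight}
For all $d$, $a$ and $T$ we have $\Ex_0[W\mid T]\ge1/4$ and $\Ex_0[W^2\mid T]\le\exp(3)$. If $a$ is fixed and $d\to\infty$, then $\Ex_0[W\mid T]\to\exp(-1/4)$ in $\Prb_0$-probability.
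\end{lemma}

\begin{proof}
Fix $T$, and let $\chi\le l/2$ be its number of cherries. Any $r$ given disjoint pairs of leaves are all matched with probability
\begin{equation}\label{eq:matched}
 \prod_{i=0}^{r-1}\frac{2(d-a-i)}{(l-2i)(l-2i-1)}\le\prod_{i=0}^{r-1}\frac1{l-2i-1}.
\end{equation}
For $l\ge3$, some cherry is thus matched with probability at most $\chi/(l-1)\le3/4$. For $l=2$ we have $W=1$. This gives the lower bound.

No label is used more than twice. So each subtree of a symmetric vertex carries distinct labels, and contains no further symmetric vertex. If no cherry is matched, then both subtrees have at least two leaves, and they contain two cherries with the same label set. In that case $\sigma\le X$, where $X$ is the number of pairs of cherries with equal label sets. These pairs are disjoint, and the leaves of such a pair can be matched in two ways. By~\eqref{eq:matched},
\[
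 \Ex_0\Bigl[\binom Xr\Bigm|T\Bigr]\le\frac1{r!}\prod_{i=0}^{2r-1}\frac{\chi-i}{l-2i-1}\le\frac1{r!}\qquad(2r\le\chi).
\]
Hence $\Ex_0[W^2\mid T]\le\Ex_0[4^X\mid T]\le\sum_r3^r/r!=\exp(3)$.

Two binary trees with $s$ leaves admit at most $2^{s-1}$ isomorphisms. So a vertex with two subtrees of $s\ge2$ leaves each is symmetric with probability at most $2^{s-1}\prod_{i<s}(l-2i-1)^{-1}$. This is $O(l^{-2})$, uniformly in $s$. A union bound and the Cauchy--Schwarz inequality give
\[
 \Ex_0[W\mid T]=\Prb_0(\text{no cherry is matched}\mid T)+O(l^{-1/2}).
\]
For a uniform binary tree, $\chi/l\to1/4$ in probability~\cite{McS}. If $\chi/l\to1/4$ and $a$ is fixed, then by~\eqref{eq:matched} the $r$th factorial moment of the number of matched cherries tends to $4^{-r}$. This number is therefore asymptotically Poisson with mean $1/4$.
\end{proof}

When $a$ increases by one, the quantity $\binom da(2l-3)!!\,2^{a-d}$ is multiplied by
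\[
 \frac{2(d-a)}{(a+1)(4d-2a-3)}\le\frac1{a+1}.
\]
Let $d!f_d$ be the number of all one-component networks with leaf set $[d]$. From~\eqref{eq:count}, Lemma~\ref{le:weight} and Stirling's formula we obtain
\begin{equation}\label{eq:fd}
 \binom da|\cO_{d,a}|\le\frac{C}{a!}\,|\cO_{d,0}|,\qquad f_d=\Theta\bigl(8^d\,d!\,d^{-2}\bigr).
\end{equation}
The second estimate also follows from the sharper asymptotics in~\cite{FYZ22}.

\subsection{The largest component and tail bounds for the height}\label{ss:gtail}

Fuchs, Yu and Zhang~\cite{FYZ22} showed that a typical galled network is close to a one-component network. We need an exponential bound of this kind. Let $R_n=n-\max_vd_v$ for $\mG_n$.

\begin{lemma}\label{le:giant}
For all $n\ge2$ and $r\ge0$ we have $\Prb(R_n=r)\le C\exp(-cr)$.
\end{lemma}

\begin{proof}
Dropping the restriction on internal children gives a larger class, whose exponential generating function solves $G=z+\sum_{d\ge2}f_dG^d$. By Lagrange inversion,
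\[
 [z^n]G=\frac1n\sum_{p\ge1}\binom{n+p-1}{p}\sum_{\substack{s_1+\dots+s_p=n-1\\ s_i\ge1}}\ \prod_{i=1}^pf_{s_i+1}.
\]
This is a polynomial identity in the $f_d$, so the numbers $s_i+1$ record the degrees $d_v$. If the largest part is $n-1-r$, then the other parts sum to $r$, and each is at most $n/2$. There are at most $p$ positions for the largest part, and $\frac pn\binom{n+p-1}p\le(2n)^{p-1}/(p-1)!$. Since there are at least $n!f_n$ galled networks,
\[
 \Prb(R_n=r)\le\frac{f_{n-r}}{f_n}\,[z^r]\exp\Bigl(2n\sum_{1\le s\le n/2}f_{s+1}z^s\Bigr).
\]
Evaluate the series at $z=1/(2n)$. By~\eqref{eq:fd} and Stirling's formula, for $s\le n/2$,
\[
 f_{s+1}z^s\le Cs!\,(4/n)^s\le Cn^{-1}s^{3/2}\,2^s\exp(-s).
\]
So the exponential is bounded, and its coefficient is at most $C(2n)^r$. Furthermore, $n/(n-r)\le r+1$ and $n!/(n-r)!\ge n^r\exp(-r)$. Using~\eqref{eq:fd} again, we get $\Prb(R_n=r)\le C(r+1)^2\,4^{-r}\exp(r)$.
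\end{proof}

Choose a vertex of $\mathcal C$ with $d=n-R_n$ children by a fixed rule, and call its component the \emph{main component}. Given $\mathcal C$, it is uniform among the one-component networks in which certain specified leaves lie below reticulations. This set contains $\cO_{d,0}$. So by~\eqref{eq:fd}, the number $a$ of its leaves whose parent is a tree vertex is tight. Given also the set of these leaves, the main component is uniform on $\cO_{d,a}$, up to relabelling. We realise it by a pair $(T_n,M_n)$ with density $W/\Ex_0[W]$.

We have $\sum_v(d_v-1)=n-1$, and the component of $v$ has at most $5d_v\le10(d_v-1)$ edges. So the other components have at most $10R_n$ edges and at most $2R_n$ leaves in total. In particular,
\begin{equation}\label{eq:compare}
 \He^+(\mG_n)\le\He(T_n)+2+10R_n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:tail}]
A uniform plane binary tree with $l$ leaves has height at least $y$ with probability at most $C\exp(-cy^2/l)$, by~\cite{ADJ}. Given $d$ and $a$, Lemma~\ref{le:weight} shows that $T_n$ has density at most $4\exp(3/2)$ with respect to such a tree, with $l\le2n$. Since $R_n\le n$, Lemma~\ref{le:giant} gives $\Prb(R_n\ge y)\le C\exp(-cy^2/n)$ for all $y\ge0$. The theorem follows from~\eqref{eq:compare}.
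\end{proof}

\subsection{Convergence of the rescaled height profile}\label{ss:gprof}

\begin{proof}[Proof of Theorem~\ref{te:galled}]
Both $R_n$ and $a$ are tight, so we may condition on fixed values of them. Then $l=2n-O(1)$. Let $\zeta_n$ be the empirical measure of the depths of the $l$ leaves of $T_n$, divided by $4\sqrt n$.

We first work under $\Prb_0$. For a uniform plane binary tree with $2l-1$ vertices, the depths in depth-first order, divided by $2\sqrt{2l}\sim4\sqrt n$, converge in distribution to $e$ in the uniform topology~\cite{MM}. Among the first $i$ vertices, the number of leaves is $i/2+O(1+\He(T_n))$. Writing $\zeta_e$ for the occupation measure of $e$, we obtain
\begin{equation}\label{eq:tree}
 \bigl(\He(T_n)/(4\sqrt n),\ \zeta_n\bigr)\convdis(\sup e,\ \zeta_e).
\end{equation}
Next we average over the matching, as in~\cite{MS}. Given $T_n$, the four leaves that carry two fixed repeated labels are a uniform sample without replacement. They are thus within $O(1/n)$ in total variation of an independent sample. For bounded continuous $f$, a second moment computation gives
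\begin{equation}\label{eq:avg}
 \frac1{d-a}\sum_{\{v',v''\}\text{ matched}}f\Bigl(\frac{\phi_\pm(\he_{T_n}(v'),\he_{T_n}(v''))}{4\sqrt n}\Bigr)-\iint f\circ\phi_\pm\dd\zeta_n\dd\zeta_n\convp0 .
\end{equation}

Both statements remain true under the weighted law. For~\eqref{eq:tree}, Lemma~\ref{le:weight} shows that the density of $T_n$ is bounded and tends to one in probability. For~\eqref{eq:avg}, it shows that the density of $(T_n,M_n)$ is bounded in $L^2$.

All but $O(1)$ leaves of $\mG_n$ are created from matched pairs of the main component. Their heights in $\mG_n$ differ from~\eqref{eq:pair} by at most $10R_n$. Let $\Pi_n^\pm$ denote the empirical measures in the theorem. By~\eqref{eq:tree},~\eqref{eq:avg} and the continuous mapping theorem,
\[
 \bigl(\He(T_n)/(4\sqrt n),\ \Pi_n^+,\ \Pi_n^-\bigr)\convdis\bigl(\sup e,\ \Pi_e^+,\ \Pi_e^-\bigr).
\]
By Skorokhod's representation theorem we may assume that this convergence is almost sure.

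The largest point in the support of $\Pi_n^\pm$ is $\He^\pm(\mG_n)/(4\sqrt n)$. Its upper limit is at most $\sup e$ by~\eqref{eq:compare}. Its lower limit is at least $\sup e$, because $e$ is continuous and so $\sup e$ lies in the support of both measures $\Pi_e^\pm$. This proves the convergence of the heights. The supports are therefore bounded, and so the means $\Si^\pm(\mG_n)/(4n^{3/2})$ of $\Pi_n^\pm$ converge to $L^\pm$.
\end{proof}

\end{document}
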